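\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Conc}{\mathcal C_\infty}
\newcommand{\wC}{\widetilde C}
\newcommand{\td}{\widetilde d}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\title[Independence of all Whitehead-like satellites of positive torus knots]{Independence of All Whitehead-like Satellites of Positive Torus Knots in the Smooth Concordance Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

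\begin{document}

\begin{abstract}
Let $D_n$ be the Whitehead pattern with $n$ positive half twists in its clasp. We prove that the knots $D_n(T_{p,q})$, for all even $n>0$ and all nontrivial positive torus knots $T_{p,q}$, are linearly independent in the smooth concordance group. This removes the growth hypothesis from theorems of Hedden--Kirk and Pinz\'on-Caicedo. The case $n=2$ confirms, for the family of all positive torus knots, the conjecture that Whitehead doubling preserves independence. We show that the mod $2$ instanton complex of each 2-fold branched cover, truncated at small energy, is equivalent to an explicit staircase, and that the step lengths of such staircases must cancel in any homology cobordism relation.
\end{abstract}

\maketitle

\section{Introduction}

Oriented knots in $S^3$, taken up to smooth annuli in $S^3\times[0,1]$, form the smooth concordance group $\Conc$. By Freedman's work \cite{FQ}, a knot with trivial Alexander polynomial bounds a locally flat disk in the 4-ball. Independent families of such knots in $\Conc$ therefore measure the difference between the smooth and topological categories in dimension four.

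Untwisted Whitehead doubles are the basic examples. Hedden and Kirk \cite{HK} conjectured that doubling carries independent families to independent families. The positive torus knots are independent \cite{Lit}, so they are a natural test, and Hedden and Kirk verified the conjecture for rapidly growing sequences of them. Pinz\'on-Caicedo \cite{PC} allowed the clasp to have any even number $n>0$ of half twists. She proved that the resulting satellites $D_{n_i}(T_{p_i,q_i})$ are independent when
\[
p_iq_i(2n_ip_iq_i-1)<p_{i+1}q_{i+1}(n_{i+1}p_{i+1}q_{i+1}-1)\quad\text{for all }i.
\]
We show that no hypothesis is needed.

\begin{mainthm}
The knots $D_n(T_{p,q})$, where $n$ ranges over all positive even integers and $(p,q)$ over all coprime pairs with $2\le p<q$, are linearly independent in $\Conc$.
\end{mainthm}

Several subfamilies beyond those of \cite{HK,PC} were known to be independent. Nozaki--Sato--Taniguchi \cite{NST} treated $\{D_2(T_{p,q+kp})\}_{k\ge0}$ for fixed $p,q$, and this was extended to iterated doubles in \cite{DISST}. So \cite{So} treated the same companions for any one fixed $n$, and also the family in which $n$ varies and the torus knot is fixed. Using involutive Heegaard Floer homology, Dai--Hedden--Mallick--Stoffregen \cite{DHMS} showed, among other results, that $\{D_n(T_{2,2k+1})\}_{k\geq1}$ spans a summand for fixed $n$. Theorem \ref{main} lets $n$, $p$ and $q$ vary simultaneously and without restriction. To our knowledge it is new even for $n=2$. We make no claim about summands.

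As in \cite{HK,PC}, we pass to 2-fold branched covers and use instantons. The arguments of \cite{HK,PC,NST,So} descend from those of Fintushel--Stern and Furuta \cite{FS,Fur}, and they order the covers by a single Chern--Simons value. For our covers this value sees only $n$ and the product $pq$ (compare \cite{Dae}), so it cannot separate $T_{2,15}$, $T_{3,10}$ and $T_{5,6}$. We use instead a sequence of $2p-2$ flat connections joined by instantons of small energy. The length of the sequence detects $p$, and a suitable pair of consecutive energies determines $n$ and $pq$. Coefficients in $\Z/2$ are what make both energies of the pair visible.

The Floer theory we use is that of Daemi--Scaduto \cite{DS1,DS2}, applied to an unknot in a homology sphere as suggested in \cite{ADHLP} and done in \cite{IPT}. Counting steps of a given length is modeled on the homomorphisms $\varphi_j$ of Dai--Hom--Stoffregen--Truong \cite{DHST} in knot Floer homology. Our nonvanishing argument combines the orbifold reducibles of \cite{FS,HK} with Fr\o yshov's method of cutting down near a reducible \cite{Fro}. The new ingredients are the truncated obstruction (Theorem \ref{obstruction}), the index estimate (Theorem \ref{low}) and the cycle of Proposition \ref{cycle}.

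\medskip
\noindent\textbf{Outline:} Section \ref{sec:patterns} fixes the patterns and the numbers attached to them. Section \ref{sec:gauge} develops the obstruction. Sections \ref{sec:covers} and \ref{sec:flat} describe the covers and their flat connections. Section \ref{sec:cob} uses a definite cobordism to compute the truncated complexes, and Section \ref{sec:main} deduces independence.

\section{Patterns and Satellite Knots}\label{sec:patterns}

\begin{definition}
For even $n>0$, the pattern $D_n\subset S^1\times D^2$ is the Whitehead pattern with its clasp replaced by $n$ positive half twists \cite[Figure 2]{PC}. The untwisted satellite with companion $K$ is $D_n(K)$. A triple $(n,p,q)$ is admissible if $n>0$ is even and $2\le p<q$ are coprime.
\end{definition}

Thus $D_2(K)$ is the positive Whitehead double. To an admissible triple we attach the integers
\[
m=pq,\qquad r=2nm-1,\qquad N=2mr,\qquad M=2m(r-1),
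\]
and, for $1\le k\le p$, the rational numbers
\[
c_0=0,\qquad c_{2k-1}=\frac{k^2}{N},\qquad c_{2k}=\frac{k^2}{M}.
\]
Put $\ell_j=c_j-c_{j-1}$. These will be our step lengths. The value of each depends only on $j$, $n$ and $m$.

\begin{lemma}\label{arith} Let $1\le k\le p$.
\begin{enumerate}
\item[(a)] $0<\ell_{2k}<\ell_1<\ell_3<\dots<\ell_{2p-1}\le(2p-1)/N$.
\item[(b)] Among the cases in which $k$ divides $m$, the pair $(\ell_{2k-1},\ell_{2k})$ determines $k$, $m$ and $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M\ell_{2k-1}=2k-1-k^2/r$ and $M\ell_{2k}=k^2/r<1/3$. Together with $M<N$ this gives (a). If $k$ divides $m$, then
\[
\frac{\ell_{2k}}{\ell_{2k-1}+\ell_{2k}}=\frac{k^2}{(2k-1)r}
\]
is in lowest terms, so it determines $k$ and $r$. Then $\ell_{2k-1}+\ell_{2k}=(2k-1)/M$ determines $M$, hence $m$, hence $n$.
\end{proof}

\section{A Truncated Instanton Cobordism Obstruction}\label{sec:gauge}

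This section turns relations in the $\Z/2$-homology cobordism group $\Theta^3_{\Z/2}$ into identities between energies of instantons.

The energy $\kappa$ is normalized to be $1$ for the basic instanton on $S^4$. The invariant $\rho$ of a flat $SO(3)$ connection \cite{APS} is normalized so that $\rho(\partial X)=3\sigma(X)-\sigma(X;\ad)$ when the connection extends flatly over $X$. The moduli space of instantons on $X$ with cylindrical ends and fixed flat limit has formal dimension
\begin{equation}\label{index}
8\kappa-\tfrac32\big(\eu(X)+\sigma(X)\big)+\tfrac12\big(\rho-h^0-h^1\big)(\partial X).
\end{equation}
Here $\eu$ is the Euler characteristic and $h^i=\dim H^i(\partial X;\ad)$. For connections with traceless holonomy around a surface $S$ of self-intersection zero, one adds $\eu(S)$ and uses the orbifold boundary terms \cite{KM,DS1}.

Let $Y$ be an integral homology sphere, $O\subset Y$ an unknot in a ball, and $\F=\Z/2$. Write $\wC(Y)$ for the Daemi--Scaduto complex of $(Y,O)$ over $\F[U^{\pm1}]$, with their variable $T$ set to $1$. It depends on a small perturbation. Its irreducible part $C$ has an $\F$-basis of \emph{generators}, which are lifts of irreducible critical points. The \emph{degree} and \emph{level} of a generator $\alpha$ are the index and energy of a path from $\alpha$ to the reducible $\theta$. (The level is half the instanton grading of \cite{DS1}.) The operator $U$ raises degree by $4$ and level by $1/2$. The level $\lev(x)$ of a chain is the largest level of its terms, and $\lev(0)=-\infty$.

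\begin{theorem}[{Daemi--Scaduto \cite[\S\S3, 6, 7]{DS1}, \cite[\S2]{DS2}}]\label{DS}\leavevmode
\begin{enumerate}
\item[(a)] $\wC(Y)=C\oplus\chi C\oplus\F[U^{\pm1}]\theta$, where $\chi$ has degree $1$, commutes with the differential $\td$, and satisfies $\chi^2=0$ and $\chi\theta=0$. For $x\in C$,
\[
\td x=dx+\chi vx+\delta_1x,\qquad \td\theta=\chi\delta_2\theta .
\]
Here $d$ and $v$ are endomorphisms of $C$ of degrees $-1$ and $-2$, the map $\delta_1$ takes values in $\F[U^{\pm1}]\theta$, and $\delta_1d=0$, $dv+vd=\delta_2\delta_1$.
\item[(b)] There are morphisms in both directions between $\wC(Y\#Y')$ and $\wC(Y)\otimes\wC(Y')$, where $\chi$ acts on the latter as $\chi\otimes1+1\otimes\chi$.
\item[(c)] A cobordism of pairs with $b_1=b^+=0$ induces a morphism if its reducibles of minimal energy have energy $0$ and index $-1$ and are odd in number.
\end{enumerate}
A morphism is an $\F[U^{\pm1}]$-linear chain map of degree $0$ that commutes with $\chi$ and induces the identity on $\ker\chi/\operatorname{im}\chi$. The differential and these morphisms raise level by at most an amount that tends to zero with the perturbations.
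\end{theorem}

Part (c) applies to a $\Z/2$-homology cobordism $Q$ between integral homology spheres, with the product annulus in a neighborhood of an arc. Indeed, its reducibles are flat, have index $-1$, and are indexed by the odd order group $H^2(Q;\Z)$.

An irreducible flat $SU(2)$ connection $\gamma$ on $Y$ gives a 2-sphere of singular flat connections on $(Y,O)$, parametrized by the image of the meridian of $O$. Together with $\theta$, these spheres make up the unperturbed critical set. Let $\cs(\gamma)\in\R/\Z$ be the energy of a path from $\gamma$ to the trivial connection. For real $c\equiv\cs(\gamma)$ modulo $\frac12$, put
\begin{equation}\label{gr}
\gr(\gamma,c)=8c-\tfrac12\rho(Y,\gamma)-\tfrac12h^1(\gamma)-\tfrac32\in\Z .
\end{equation}
By \eqref{index}, this is the index of a path of energy $c$ from a fixed point of the sphere to $\theta$. Introducing $O$ leaves $\rho$ unchanged, raises $h^1(\gamma)$ by $2$ and lowers $h^0(\theta)$ by $2$.

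Call $Y$ \emph{tame} if its irreducible flat connections form finitely many Morse--Bott nondegenerate points and circles, with rational Chern--Simons invariants. We deal with finitely many tame manifolds at a time. Fix an even integer $D$ such that their Chern--Simons invariants, and the rational numbers $L$, $c_j$, $\ell_j$ used below, lie in $\frac1D\Z$. Take the perturbations small and round all levels to $\frac1D\Z$. The differentials, and any given composites of the morphisms above between tensor products of these complexes, are then \emph{filtered}: they do not raise level. A small perturbation increases the index by the number of zero eigenvalues of the Hessian that become negative. Hence
\begin{equation}\label{degree}
\deg\alpha\ge\gr(\gamma,\lev\alpha)\quad\text{if the generator $\alpha$ arises from $\gamma$.}
\end{equation}

\begin{lemma}\label{reduced}
Let $Y$ be tame. There is a complex as in Theorem \ref{DS}(a), with filtered morphisms to and from $\wC(Y)$, whose generators are among those of $\wC(Y)$ and whose differential strictly lowers level.
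\end{lemma}

\begin{proof}
A trajectory that preserves the rounded level has very small energy, so it stays near one component of the unperturbed critical set. As $\theta$ is isolated and nondegenerate, $\delta_1$ and $\delta_2$ strictly lower level. Let $d_0$ and $v_0$ be the level-preserving parts of $d$ and $v$.

The map $v$ is the degree, on one-dimensional spaces of unparametrized trajectories, of the holonomy in the base point circle bundle. This holonomy is normalized to be $1$ on isolated trajectories and is multiplicative on broken ones \cite[\S3]{DS1}. Over a critical component $Z\times S^2$, with $Z$ a point or a circle, the bundle is $Z\times SO(3)$. Its Euler class is even, so near the component it has a square root. The holonomy of the square root is $\pm1$ on isolated trajectories. Let $H$ count those with value $-1$. The original holonomy has even degree on circles, and has odd degree on an interval exactly when its square root differs at the two ends. Thus $v_0=d_0H+Hd_0$, and $v_0$ vanishes on $H_*(C,d_0)$.

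Suppose $\beta$ occurs in $d_0\alpha$. Define $K$, commuting with $U$ and $\chi$, to send $\beta$ to $\alpha$ and to kill $\theta$ and the other orbits of generators. Then $\td K+K\td$ is a filtered projection onto the acyclic subcomplex generated by $\alpha,\td\alpha,\chi\alpha,\chi\td\alpha$. Pass to the quotient and repeat until $d_0=0$. This changes neither $H_*(C,d_0)$ nor the action of $v_0$ on it, so in the end $v_0=0$ too.
\end{proof}

We call this complex the \emph{reduced model}. In either complex, define $\phi_j:C_{2j-1}\to\F$ for $j\geq1$ by
\[
\delta_1v^{j-1}x=\phi_j(x)\theta .
\]
The map $\phi_j$ vanishes on chains of negative level. Also $\phi_jd=0$, because $\delta_1$ vanishes in even degrees and so $dv=vd$ there. For $L>0$, call $x\in C_{2j-1}$ an \emph{$L$-cycle} if $\lev(x)<1/2$ and $\lev(dx)<-L$.

\begin{lemma}\label{Lcycle}
Let $x\in C_{2j-1}$ be an $L$-cycle. If $j\ge2$, then $\delta_1x=0$ and $vx$ is an $L$-cycle. If a filtered morphism sends $x$ to $x'+\chi x''$, then $x'$ is an $L$-cycle and $\phi_j(x')=\phi_j(x)$.
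\end{lemma}

\begin{proof}
For $j\ge2$ the chain $\delta_1x$ is a multiple of some $U^i\theta$ with $i\ge1$. Its level is less than $1/2$, so it vanishes, and $dvx=vdx$. For the last statement, compare components in the chain map equation. Modulo chains of level less than $-L$, we get $dx'\equiv0$ and $\delta_1x'\equiv\delta_1x$, and also $vx'+dx''\equiv(vx)'$ if $j\ge2$. Now use induction on $j$.
\end{proof}

Let $R=\F[V^{1/D}]$ and $R_L=R/(V^e:e>L)$. Let $\mathsf C(Y)$ be the free $R$-module on the $U$-orbits of basis elements of the reduced model. Its differential $\partial$ is obtained from $\td$ by giving weight $V^e$ to a term that lowers level by $e$. For a chain $x=\sum\alpha$ of level at most $c$, write $[x]_c=\sum V^{c-\lev\alpha}\alpha$, so that $\partial[x]_c=[\td x]_c$. This construction respects tensor products and filtered morphisms.

\begin{definition}
Consider finitely generated free complexes over $R$ with a square-zero chain map $\chi$ whose homology at $V=0$ is one-dimensional. An $L$-morphism is a chain map between their reductions to $R_L$ that commutes with $\chi$ and induces an isomorphism on this homology. Two complexes are $L$-equivalent if there are $L$-morphisms in both directions.

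For positive $\ell_1,\dots,\ell_s$, the staircase $\mathsf S(\ell_1,\dots,\ell_s)$ has basis $y_0,a_1,y_1,\dots,a_s,y_s$, with
\[
\partial a_j=V^{\ell_j}y_{j-1},\qquad \chi a_j=y_j,\qquad \partial y_j=\chi y_j=0.
\]
We allow $s=0$, and call the $\ell_j$ the steps.
\end{definition}

Composites and tensor products of $L$-morphisms are $L$-morphisms. The next lemma recognizes staircases.

\begin{lemma}\label{recognize}
Let $0=c_0<\dots<c_s$ be any numbers in $\frac1D\Z$ with $c_s+L<1/2$. Suppose the reduced model of $Y$ has the following properties.
\begin{enumerate}
\item[(i)] For $1\le j\le s$, no generator of degree $2j-1$ has level in $(c_{j-1},c_j)$. No generator of degree $2s+1$ has level in $(c_s,c_s+L]$.
\item[(ii)] For some $s'\geq\max(s,1)$ there is an $L$-cycle $b\in C_{2s'-1}$ with $\phi_{s'}(b)=1$, such that $b_j=v^{s'-j}b$ has level at most $c_j$ for $0\le j\le s$.
\end{enumerate}
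Then $\mathsf C(Y)$ is $L$-equivalent to $\mathsf S(c_1-c_0,\dots,c_s-c_{s-1})$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lcycle}, modulo chains of level less than $-L$ we have $\td b_1\equiv\theta+\chi b_0$, and $\td b_j\equiv\chi b_{j-1}$ for $j\ge2$. In particular $\td(\theta+\chi b_0)\equiv0$. So
\[
y_0\mapsto[\theta+\chi b_0]_0,\qquad a_j\mapsto[b_j]_{c_j},\qquad y_j\mapsto[\chi b_j]_{c_j}\quad(j\geq1)
\]
is an $L$-morphism.

For the other direction, suppose $\phi_j(\alpha)\ne0$ for a generator $\alpha$. Then there are generators $\alpha_1,\dots,\alpha_j=\alpha$ of degrees $1,3,\dots,2j-1$ with positive, strictly increasing levels. By (i) and induction, $\lev\alpha\ge c_j$ if $j\le s$, and $\lev\alpha>c_s+L$ if $j=s+1$.

Represent each $U$-orbit by its member with level in $[0,1/2)$. Put $\pi\theta=y_0$ and
\[
\pi\alpha=\phi_j(\alpha)V^{\lev\alpha-c_j}a_j\qquad\text{if }\deg\alpha=2j-1,\ 1\le j\le s.
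\]
Let $\pi$ vanish on the other representatives in $C$, and extend it to commute with $\chi$. A term of negative level in $\td\alpha$ or $\td\theta$ contributes to $\pi\partial$ with exponent at least $1/2-c_s>L$, so it may be ignored. The identities $\phi_jd=0$ and $\phi_jv=\phi_{j+1}$ now give $\pi\partial\alpha=\partial\pi\alpha$, except that in degree $2s+1$ there is an extra term $\phi_{s+1}(\alpha)V^{\lev\alpha-c_s}y_s$. This term is zero over $R_L$. Hence $\pi$ is an $L$-morphism.
\end{proof}

\begin{theorem}\label{obstruction}
Let $Y_i$ be finitely many tame homology spheres with $\sum\xi_i[Y_i]=0$ in $\Theta^3_{\Z/2}$. Suppose that each $\mathsf C(Y_i)$ is $L$-equivalent to a staircase $\mathsf S_i$ whose steps are at most $L$. Then for every $\ell$,
\[
\sum_i\xi_i\cdot\#\{\text{steps of $\mathsf S_i$ equal to }\ell\}=0.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{DS} and Lemma \ref{reduced}, the complexes
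\[
\mathsf A=\bigotimes_{\xi_i>0}\mathsf S_i^{\otimes\xi_i}\qquad\text{and}\qquad\mathsf B=\bigotimes_{\xi_i<0}\mathsf S_i^{\otimes|\xi_i|}
\]
are $L$-equivalent. Consider their $V$-adic spectral sequences. The first page is the reduction at $V=0$, and the successive differentials $\partial_e$ are indexed by the exponents $e>0$. Stop after $\partial_L$, and call the resulting homology the last page. An $L$-morphism induces compatible maps on all these pages.

In a staircase, give $a_j$ and $y_j$ the weight $\#\{i\le j:\ell_i=\ell\}$. Then $\chi$ preserves weight, $\partial_\ell$ lowers it by one, and every other $\partial_e$ preserves it. The last page is spanned by $y_s$. By the K\"unneth formula the same homogeneity holds for $\mathsf A$ and $\mathsf B$. Each has a one-dimensional last page, whose weight is the total number of steps equal to $\ell$ in its factors. It suffices to show that these two weights agree.

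Let $f$ and $f'$ be the weight-preserving parts of the maps induced on first pages by the two $L$-morphisms. Since the differentials are homogeneous, $f$ and $f'$ again induce compatible maps on all pages. They commute with $\chi$. They also induce isomorphisms on its homology, which lies in weight zero.

In characteristic $2$, an endomorphism commuting with a square-zero operator has the same trace as the map it induces on homology. Applying this to $\chi$ shows that $f'f$ has trace $1$. Applying it to each $\partial_e$ in turn shows that $f'f$ has trace $1$ on the last page. So $f$ is a nonzero weight-preserving map between the last pages.
\end{proof}

\section{Topological Description of the 2-fold Covers}\label{sec:covers}

The 2-fold branched cover defines a homomorphism $\Sigma_2:\Conc\to\Theta^3_{\Z/2}$; see \cite[\S4]{PC}. Fix an admissible triple and put $T=T_{p,q}$ and $J=T\#T$. The Montesinos trick, applied to the clasp, gives the following description.

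\begin{proposition}[{\cite[\S2]{DHMS}, \cite[\S2.3]{So}}]\label{cover}
$\Sigma_2(D_n(T))\cong S^3_{1/n}(J)$.
\end{proposition}

We work with the oppositely oriented homology sphere $Y=Y(n,p,q)=-S^3_{1/n}(J)$. Write $E(K)$ for the exterior of a knot $K$. All the cobordisms we need come from one construction.

\begin{lemma}\label{split}
Let $s\neq0$ be rational and $f$ an integer. There is a cobordism $W(K_1,K_2;s,f)$ from $S^3_s(K_1\#K_2)$ to $S^3_f(K_1)\sqcup S^3_{s-f}(K_2)$, built from one 2-handle and one 3-handle. The 2-handle is attached along the curve of slope $f$ on $\partial E(K_1)$, and its rational framing coefficient is $f-f^2/s$.
\end{lemma}

\begin{proof}
The manifold $S^3_s(K_1\#K_2)$ is the union of $E(K_1)$ and the exterior of a meridian of $K_2$ in $S^3_s(K_2)$. The gluing exchanges meridians and longitudes. Surgery on a curve in the common torus, with the torus framing, gives the connected sum of the Dehn fillings of the two sides along that curve. One filling is $S^3_f(K_1)$. The other is $1/f$ surgery on the meridian of $K_2$, which is $S^3_{s-f}(K_2)$. The 3-handle separates the summands. In $S^3$ the curve has framing $f$ and links $K_1\#K_2$ exactly $f$ times, which gives the coefficient.
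\end{proof}

\section{Flat Connections on the Covers}\label{sec:flat}

We first recall the irreducible $SU(2)$ representations of $\pi_1E(T)$ \cite{Kla}. Write the image of the meridian $\mu$ as $e^{\pi ix}$ with $0<x<1$, and put $z=mx$. The conjugacy classes form open arcs. They are indexed by the pairs $(A,B)$ with $0<A<p$ and $0<B<q$, modulo $(A,B)\sim(p-A,q-B)$. Each arc is parametrized by $z\in(k,k')$, where
\[
k=|Aq-Bp|,\qquad k'=\min(Aq+Bp,\ 2m-Aq-Bp).
\]
The number $k$ runs exactly once through the \emph{gaps}, the positive integers outside the semigroup generated by $p$ and $q$. We label an arc by its gap. The number $m-k'$ is also a gap, $k'\ge p+q$, and $k'^2\equiv k^2\pmod{4m}$. On the arc $k$, the regular fiber $\mu^m\lambda$ maps to $(-1)^k$, so the longitude $\lambda$ maps to $e^{-\pi i(z-k)}$.

Let $I(z)$ be the number of arcs with $k\le z<k'$. By \cite{Lit}, the signature $\sigma_T(e^{2\pi ix})$ equals $-2I(z)$ if $z\notin\Z$, and equals $1-2I(k)$ if $z=k$ is a gap.

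\begin{lemma}\label{I} Let $0<z<m/2$.
\begin{enumerate}
\item[(a)] $I(z)=\lfloor z\rfloor$ if $z<p$, and $I(z)\ge p-1$ otherwise.
\item[(b)] If $(p,z]$ contains a gap, then $I(z)\ge p$.
\item[(c)] If $q\ge p+2$ and $z>p+1$ is a gap, then $I(z)\ge p+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z<p+q$, the number $I(z)$ counts the gaps up to $z$, and these begin with $1,\dots,p-1$. For (a) and (b) it therefore suffices to show $I(z)\ge p$ for nonintegral $z\in(p+q,m/2)$. This interval is empty unless $p\ge4$, or $p=3$ and $q\ge7$.

For fixed $A$, the condition $k<z<k'$ says that $B/q$ lies between $|A/p-x|$ and $\min(A/p+x,2-A/p-x)$. There are at least $\lfloor2q\min(x,A/p,1-A/p)\rfloor$ such $B$. As $x>1/p+1/q$, this is at least $\lfloor2q/p\rfloor$ for $A=1,p-1$, and at least $4$ for the other $A$. Hence $I(z)\ge2(p-3)+\lfloor2q/p\rfloor\ge p$.

In (c), $p+1$ is a gap, so (b) gives $I(z)=I(z-\frac12)+1\ge p+1$.
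\end{proof}

We also need the $\rho$-invariant of the abelian connection on $S^3_s(K)$ whose meridional holonomy is rotation by $2\pi x$. By \cite{CG,Gil,Lit2},
\begin{equation}\label{CG}
\begin{aligned}
\tfrac12\rho(S^3_s(K),x)&=\tfrac12\rho(S^3_s(O),x)-\sigma_K(e^{2\pi ix}),\\
\tfrac12\rho(S^3_s(O),x)&=\operatorname{sign}(s)-2sx(1-x)\qquad(s\in\Z).
\end{aligned}
\end{equation}
For $\nu\in\{1,2\}$ put $r_\nu=\nu nm-1$, so that $r_2=r$. Given $0<u<r_\nu$, write $x=u/r_\nu$, $z=mx$ and $u=nw+t$ with $0\le t<n$. Put
\[
\psi(z)=z\Big(1-\frac zm\Big),\qquad \epsilon=\frac{t(n-1-t)-x(1-x)}{n}\ \ge-\frac18 .
\]
The lens space formula of \cite{APS} gives
\begin{equation}\label{lens}
\begin{aligned}
\tfrac12\rho(S^3_{-r_\nu/n}(O),x)&=\frac2{r_\nu}\sum_{j=1}^{r_\nu-1}\cot\frac{\pi j}{r_\nu}\cot\frac{\pi nj}{r_\nu}\sin^2\frac{\pi uj}{r_\nu}\\
&=\frac{2u}n(1-x)+\frac{2t(n-1-t)}n-1\ =\ 2\nu\psi(z)+2\epsilon-1.
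\end{aligned}
\end{equation}
To evaluate the sum, take successive differences in $u$ and use the finite Fourier expansion of the sawtooth function. The result is $-4\sum_{0<j<u}\omega_j-2\omega_u$, where
\[
\omega_j=\{\nu mj/r_\nu\}-\tfrac12=\{j/n\}+j/(nr_\nu)-\tfrac12
\]
and braces denote fractional parts. Summing gives the second line of \eqref{lens}.

\begin{proposition}\label{flat}
The manifold $Y$ is tame. To each irreducible flat connection $\gamma$ on $Y$ one can assign $\nu\in\{1,2\}$, an integer $0<u<r_\nu/2$, and gaps $k_1,\dots,k_\nu$ less than $z=mu/r_\nu$, with the following property. Put $\Phi_i=I(k_i)+\psi(z)-\psi(k_i)$. Then for all $c\equiv\cs(\gamma)$ modulo $\frac12$,
\begin{gather}
4c\equiv\frac{\nu mu^2}{r_\nu}-\frac1m\sum_ik_i^2\pmod2,\label{cs}\\
\gr(\gamma,c)=8c+2\epsilon+\begin{cases}2\Phi_1+2I(z)-1,&\nu=1,\\ 2\Phi_1+2\Phi_2-3,&\nu=2.\end{cases}\label{grformula}
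\end{gather}
\end{proposition}

\begin{proof}
The group of $J$ is the amalgam of two copies of the group of $T$ over $\mu$, and its longitude $\lambda$ is the product of their longitudes. Let $\nu\geq1$ be the number of copies on which $\gamma$ is irreducible, and let $k_i$ label the corresponding arcs. Then $\lambda\mapsto e^{-\pi iy}$ with $y=\sum(z-k_i)$. Since $n$ is even, the relation $\mu\lambda^n=1$ says that $x=u/r_\nu$ with $u$ even. In particular $z\notin\Z$. We obtain isolated points for $\nu=1$, and circles of gluing parameters for $\nu=2$.

For each copy of $E(T)$, restriction identifies $H^1(E(T);\ad)$ with $H^1(\mu;\ad)=\R$. In the abelian case this holds because $e^{2\pi ix}$ is not a root of the Alexander polynomial. By Mayer--Vietoris, $H^1(E(J);\ad)$ is spanned by the variation of $x$ and, if $\nu=2$, by that of the gluing parameter. The surgery relation forces the variation of $x$ to vanish. So $h^1(\gamma)=\nu-1$, which is the Morse--Bott condition.

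Join the trivial representation of $\pi_1E(J)$ to $\gamma$ by increasing $z$, entering the arc $k_i$ when $z=k_i$. The Kirk--Klassen formula \cite[Theorem 4.2]{KK}, integrated along this path, gives modulo $4$
\[
4\cs(\gamma)\equiv ny^2-\frac1m\sum(z-k_i)^2
=\frac{\nu mu^2}{r_\nu}-2u\sum k_i+n\Big(\sum k_i\Big)^2-\frac1m\sum k_i^2 .
\]
(Our sign convention gives the usual value $1/120$ on $-S^3_1(T_{2,3})=\Sigma(2,3,5)$.) This proves \eqref{cs} and tameness.

The adjoint connection is trivial on the regular fiber of an irreducible side. It therefore extends flatly over $W(T,T;1/n,m)$ and, if $\nu=2$, further over $W(T,O;1/n-m,m)$. By Lemma \ref{split} these have signatures $-1$ and $+1$.

Their twisted signatures vanish. Indeed, by Wall's theorem \cite{Wall} each is the Maslov index of three lines in the twisted first cohomology of the splitting torus. Two of these lines come from $E(T)$ and from the solid torus that kills the fiber, and both equal the annihilator of the fiber.

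The manifold $S^3_m(T)$ is a connected sum of lens spaces of orders $p$ and $q$ \cite{Mos}. So its $\rho$-invariant is constant on the closure of each arc. At the abelian endpoint $z=k$, formula \eqref{CG} gives $\frac12\rho=2I(k)-2\psi(k)$. Consequently
\[
-\tfrac12\rho(Y,\gamma)=\sum_i\big(2I(k_i)-2\psi(k_i)\big)+\tfrac12\rho(S^3_{-r_\nu/n}(O),x)+\begin{cases}2I(z)+\frac32,&\nu=1,\\0,&\nu=2.\end{cases}
\]
With \eqref{gr} and \eqref{lens}, this is \eqref{grformula}.

Finally, if $u>r_\nu/2$, replace $u$ by $r_\nu-u$ and each $k_i$ by the gap $m-k_i'$. This replaces $z$ by $m-z$ and $t$ by $n-1-t$, so $\psi(z)$, $I(z)$ and $\epsilon$ are unchanged. Evaluating the $\rho$-invariant of $S^3_m(T)$ at the other endpoint of the arc shows that $I(k_i)-\psi(k_i)$ is unchanged. Each of the two terms on the right of \eqref{cs} changes by $\nu m$ modulo $2$. So both formulas persist, although $u$ is now odd.
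\end{proof}

Many flat connections can have Chern--Simons invariant close to zero. The next theorem shows that those which might interfere with our staircase have too large an index.

\begin{theorem}\label{low}
Let $1\le j\le2p-1$. If $j=2p-1$, assume that $p=2$ or $q\ge p+3$. Suppose that $\gamma$ is an irreducible flat connection on $Y$, that $c\equiv\cs(\gamma)$ modulo $\frac12$, and that
\[
c_{j-1}<c<m/N,\qquad g:=\gr(\gamma,c)\le2j-1 .
\]
Then $g=2j-1$. Moreover $c=c_j$ if $j\le2p-2$, and $c>c_j$ if $j=2p-1$.
\end{theorem}

\begin{proof}
Use the data of Proposition \ref{flat}. Put $a=4mr_\nu c$, which is $Mc$ for $\nu=1$ and $2Nc$ for $\nu=2$. By \eqref{cs}, $a$ is an integer, and
\begin{equation}\label{congruence}
0<a<\nu m,\qquad a\equiv\sum k_i^2\pmod{\nu m}.
\end{equation}
Since $\psi$ increases on $[0,m/2]$, we have $\Phi_i>I(k_i)$. If $k_i<p$, then $\Phi_i=\psi(z)+k_i^2/m$. Note that $p$ is not a gap.

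\smallskip
\emph{Case 1: $\nu=1$.} If $k_1>p$, then Lemma \ref{I}(b) and \eqref{grformula} give $g>4p-5/4$, which is too large. So $k_1<p$, and \eqref{congruence} gives $a=k_1^2$. Thus $c=c_{2k_1}$ and $j\le2k_1$. By Lemma \ref{I}(a), $g>4k_1-5/4$. Hence $j=2k_1$ and $g=2j-1$.

\smallskip
\emph{Case 2: $\nu=2$ and $k_2\le k_1<p$.} Here $a=k_1^2+k_2^2$. Define the integer $k$, with $1\le k\le k_1$, by $2(k-1)^2<a\le2k^2$. Then $c\le c_{2k-1}$, so $j\le2k-1$ and $g\le4k-3$. Also $m\ge(k+1)(k+2)\ge6k$.

Recall that $u=nw+t$. The inequalities $k<mu/r<m/2$ give $2k\le w\le m-1$. Put $s=w-2k$ and $\tau=\min(t,n-t)$. We have $2mu^2/r=u^2/n+u^2/(nr)$ and $u^2/n\equiv\tau^2/n\pmod 2$. So there is an integer $b$ with
\begin{equation}\label{b}
4c=\frac{\tau^2}n+\frac{u^2}{nr}-\frac am-2b .
\end{equation}
By \eqref{lens}, $2\psi(z)+\epsilon=w+\tau-\tau^2/n-u^2/(nr)$. Thus \eqref{grformula} becomes $g=2(w+\tau-2b)-3$, and $g\le4k-3$ reads
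\[
s+\tau\le2b .
\]
If $b=0$, then $s=\tau=0$ and $u=2nk$, and \eqref{b} gives $a=2k^2$. So $c=c_{2k-1}$, $g=4k-3$ and $j=2k-1$, as required.

Suppose $b\ge1$. We have $\tau^2/n\le\tau/2$, $u/n<w+1$ and $u/r<(u+1)/(r+1)\le(w+1)/(2m)$. Since $c>0$, equation \eqref{b} gives
\[
2b-\frac\tau2<F(s):=\frac{(2k+s+1)^2-4(k-1)^2-2}{2m}.
\]
The function $F$ is convex, and $0\le s\le s_*:=m-1-2k$. From $m\ge6k$ we get
\[
F(0)=\frac{12k-5}{2m}<1,\qquad F(2)=\frac{20k+3}{2m}<2,\qquad F(s_*)<\frac m2\le s_* .
\]
Therefore $F(s)\le\max(1+s/2,\,s)$. But $s+\tau\le2b$ and $b\ge1$ imply $2b-\tau/2\ge\max(1+s/2,\,s)$, a contradiction.

\smallskip
\emph{Case 3: $\nu=2$ and $k_1>p$.} Here $\Phi_1>p$. If $k_2>p$, then $\Phi_2>p$. If $k_2<p$, then $z>p+1$ gives
\begin{equation}\label{Phi2}
\Phi_2>p+1-\frac{(p+1)^2-k_2^2}{m}\ \ge\ p+1-\frac{p+2}q\ \ge\ p-\frac13 .
\end{equation}
In both cases $g>4p-4$. So $j=2p-1$ and $g=4p-3$, and \eqref{grformula} gives
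\begin{equation}\label{sumPhi}
\Phi_1+\Phi_2<2p+\tfrac18 .
\end{equation}
The trefoil has no gap greater than $p$, so our assumption gives $q\ge p+3$. By \eqref{Phi2} and \eqref{sumPhi}, each $k_i>p$ has $I(k_i)=p$, and so equals $p+1$ by Lemma \ref{I}(c). As $(p+1)^2<m$, we again have $a=k_1^2+k_2^2$. If $k_2=p+1$, then $c=(p+1)^2/N>c_{2p-1}$, as required.

Suppose $k_2<p$. From $c>c_{2p-2}$ we get $a>2(p-1)^2$, so $(p+1)^2-k_2^2<8p$. With \eqref{Phi2} this yields $\Phi_2>p+1-\min(8,p+2)/q$. The last fraction is at most $7/8$. This is clear if $q\ge10$, and otherwise $p\le5$ and $(p+2)/(p+3)\le7/8$. Thus $\Phi_2>p+1/8$, contradicting \eqref{sumPhi}.
\end{proof}

\section{Definite Cobordisms and Staircases}\label{sec:cob}

Theorem \ref{low} says where the generators can lie. To see that they are joined by instantons, we use a reducible connection on a negative definite orbifold.

\begin{proposition}\label{cycle}
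Let $0<L\le(2p-1)/N$. In $\wC(Y)$ there is an $L$-cycle $b\in C_{4p-5}$ with $\lev(b)<m/N$ and $\phi_{2p-2}(b)=1$.
\end{proposition}

\begin{proof}
We use the standard transversality, compactness and gluing theory for instantons on manifolds with cylindrical ends \cite{Don,KM,DS1,DS2}. For isolated orbifold points, see \cite{FS}. Put $P=2p-1$.

\smallskip
\emph{The bundle.} The cobordism $W=W(J,O;1/n,2m)$ has oriented boundary
\[
Y\sqcup Y'\sqcup Y'',\qquad Y'=S^3_{2m}(J),\qquad Y''=S^3_{-r/n}(O).
\]
Its 2-handle has framing $-2mr$. Hence $H_1(W)=0$, $\eu(W)=0$ and $\sigma(W)=-1$, and $H^2(W;\Z)\cong\Z$ has a generator $e$ with $e^2=-1/(2mr)$. Let $\Lambda$ be the line bundle with $c_1(\Lambda)=Pe$, and put $E=\Lambda\oplus\mathbb C$. We use connections on $E$ with fixed determinant, modulo gauge transformations of determinant one. The split instanton has energy
\[
\kappa_0=-\tfrac14(Pe)^2=\frac{P^2}{4N}<\frac mN .
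\]
Push $\mu$ to the two sides of the torus $\partial E(J)$. The resulting curves link the attaching circle $-r$ and $-2nm$ times. So, up to sign, the adjoint limits on $Y'$ and $Y''$ are the abelian connections with $x=P/(2m)$ and $x=nP/r$. Both have $h^0=1$ and $h^1=0$. For $Y'$ this holds because $P$ is odd, so that $e^{\pi iP/m}$ is not a root of the Alexander polynomial of $J$. Since $I(P/2)=p-1$, formulas \eqref{CG} and \eqref{lens} give
\[
\tfrac12\rho(Y')=1-2P+\frac{P^2}m+4(p-1),\qquad\tfrac12\rho(Y'')=2P-\frac{2nP^2}r-1 .
\]
With trivial limit on $Y$, the index \eqref{index} is therefore
\[
\frac{P^2}{mr}+\frac32-\frac52+\tfrac12\rho(Y')+\tfrac12\rho(Y'')=4p-5 .
\]

Cone off $Y''$ to get an orbifold $X$ with one singular point $o$, of order $r$, and extend $E$ as an orbifold bundle. Let $S\subset X$ be a boundary-parallel disk bounded by $O\subset Y$. Take the determinant connection to be trivial near $Y\cup S$.

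Let $\alpha$ be $\theta$ or a generator of level at least $-L$. Let $\mathcal M(\alpha)$ be the moduli space of singular instantons on $(X,S)$ with limit $\alpha$ on $Y$, the above limit on $Y'$, and energy $\kappa_0-\lev\alpha$ up to rounding. We use small generic perturbations, vanishing on the end $Y'$. The disk adds $1$ to \eqref{index} and lowers $h^0(\theta)$ by $2$. Hence
\[
\dim\mathcal M(\alpha)=4p-3-\deg\alpha,\qquad\text{where }\deg\theta=0.
\]

\smallskip
\emph{Compactness.} Up to an arbitrarily small error, all these energies are at most
\[
\kappa_0+L\le\frac{P^2+4P}{8mr}=\frac{4p(p+1)-3}{8mr}\le\frac{4m-3}{8mr}<\min\Big(\frac1{8m},\frac1{2r}\Big).
\]
A bubble carries energy at least $1$ at an ordinary point, $1/2$ at a point of $S$, and $1/r$ at $o$. So there is no bubbling.

Every flat $SO(3)$ connection on $Y'$ has $4\cs\in\frac1{2m}\Z$. For an abelian connection, $4\cs$ is, up to sign, a value of the linking form of $H_1(Y')=\Z/2m$. A nonabelian one is trivial on the regular fiber of one copy of $E(T)$, so it extends flatly over $W(T,T;2m,m)$. The other end of this cobordism consists of connected sums of lens spaces of orders $p$ and $q$, where $4\cs\in\frac1m\Z$. It follows that a nonflat instanton on $\R\times Y'$ has energy at least $1/(8m)$. So there is no breaking at $Y'$.

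Thus sequences of solutions can diverge only by breaking at $Y$. The limits $U^i\theta$ with $i\ne0$ are excluded by energy. Breaking through $\theta$ is possible only if $\deg\alpha\le-2$, and we will use only $\deg\alpha\geq0$.

\smallskip
\emph{Reducibles.} Reducible solutions occur only in $\mathcal M(\theta)$. Along $S$ the bundle splits as $E^+\oplus E^-$, according to the singular holonomy. A reducible is an extension of this ordered splitting over $X$. By the value of the energy, the difference of the two Chern classes is $\pm Pe$. So there are exactly two reducibles: $A_+$, with $E^+=\Lambda$, and $A_-$, with $E^-=\Lambda$. Their normal index is positive, so the perturbation may be chosen to make them regular. Each then has a neighborhood $\mathbb C^{2p-1}/S^1$, with link $\mathbb{CP}^{2p-2}$.

We use the orbifold point to tell the two apart. The isotropy group at $o$ acts nontrivially on $\Lambda_o$, so gauge transformations preserve this line. Fix $y\in S$. The gauge transformation $-1$ acts trivially on
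\[
\mathcal K=\Hom(\Lambda_o,E^+_y)\qquad\text{and}\qquad\mathcal L=\Hom(E_y^-,E_y^+),
\]
so these define line bundles on the space of irreducible connections. The second is the base point bundle used to define $v$. The stabilizer $\operatorname{diag}(\zeta,\zeta^{-1})$ of $A_\pm$ acts by $\zeta^{\pm2}$ on $\mathcal L$ and on the normal directions. It acts on $\mathcal K$ trivially at $A_+$ and by $\zeta^{\pm2}$ at $A_-$. Hence
\begin{equation}\label{links}
c_1(\mathcal K)\,c_1(\mathcal L)^{2p-3}\ \text{ is $0$ on the link of $A_+$ and $\pm1$ on the link of $A_-$.}
\end{equation}

\smallskip
\emph{The chains.} Choose generic sections $s_0$ of $\mathcal K$ and $s_1,\dots,s_{2p-3}$ of $\mathcal L$, depending only on the restriction of a connection to a large compact set. For $1\le j\le2p-2$, let $Z_j(\alpha)$ be the common zero set of $s_0,\dots,s_{2p-2-j}$ in the irreducible part of $\mathcal M(\alpha)$. Its dimension is $2j-1-\deg\alpha$. Put
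\[
x_j=\sum_{\deg\alpha=2j-1,\ \lev\alpha\ge-L}\#Z_j(\alpha)\,\alpha .
\]
Since $\kappa_0<m/N$, we have $\lev(x_j)<m/N$. Counting the ends of $Z_j(\alpha)$ for generators $\alpha$ of degree $2j-2$ shows that $dx_j$ has no term of level at least $-L$. So $x_j$ is an $L$-cycle.

Next let $j\ge2$ and $\deg\alpha=2j-3$. Take a ray in the singular surface that starts at $y$ and runs out along the base point of $O$. Parallel transport along it, normalized as in the definition of $v$, turns $s_{2p-1-j}$ into a complex-valued function on the surface $Z_j(\alpha)$. The preimage of a generic closed half-line from $0$ is a 1-manifold with boundary $Z_{j-1}(\alpha)$. It has two kinds of ends. The first consists of a point of a zero-dimensional $Z_j(\alpha')$ followed by a trajectory with prescribed holonomy; these are counted by $vx_j$. The second consists of a point of a one-dimensional $Z_j(\alpha')$ at which the function lies on the half-line, followed by an isolated trajectory; these are counted by $dx_j'$ for some chain $x_j'$. Thus
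\[
x_{j-1}\equiv vx_j+dx_j'\quad\text{modulo chains of level less than }-L,
\]
and so $\phi_{j-1}(x_{j-1})=\phi_j(x_j)$.

Finally, remove small neighborhoods of $A_\pm$ from the 1-manifold $Z_1(\theta)$. By \eqref{links}, what remains has an odd number of boundary points. Its ends are counted by $\phi_1(x_1)$. Hence $\phi_1(x_1)=1$, and $b=x_{2p-2}$ has the required properties.
\end{proof}

\begin{theorem}\label{staircase}
Let $0<L\le\ell_{2p-1}$, and let $h$ be the number of $k\in\{1,\dots,p-1\}$ with $\ell_{2k-1}\le L$. If $h=p-1$, assume that $p=2$ or $q\ge p+3$. Then $\mathsf C(Y(n,p,q))$ is $L$-equivalent to $\mathsf S(\ell_1,\dots,\ell_{2h})$, and all these steps are at most $L$.
\end{theorem}

\begin{proof}
The last claim follows from Lemma \ref{arith}(a). We apply Lemma \ref{recognize} with $s=2h$ and $s'=2p-2$. Note that $c_{2h}+L\le c_{2p-1}<m/N<1/2$.

Consider a generator of degree $2j-1$ and level less than $m/N$. By \eqref{degree} and Theorem \ref{low}, if $1\le j\le2p-2$, its level is at most $c_{j-1}$ or equal to $c_j$. If $j=0$, its level is at most $0$, by the case $j=1$ of that theorem. This gives the first part of (i). It also gives the second part when $h<p-1$, since then $\ell_{2h+1}>L$. When $h=p-1$, use the case $j=2p-1$ of Theorem \ref{low}.

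For (ii), transfer the chain of Proposition \ref{cycle} to the reduced model by Lemma \ref{Lcycle}. Each $b_j$ has degree $2j-1$ and level less than $m/N$, hence level at most $c_j$.
\end{proof}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{indcob}
The manifolds $\Sigma_2(D_n(T_{p,q}))$, for all admissible triples $(n,p,q)$, are linearly independent in $\Theta^3_{\Z/2}$.
\end{theorem}

\begin{proof}
By Proposition \ref{cover}, a dependence would give a nonempty relation
\[
\sum_i\xi_i[Y(n_i,p_i,q_i)]=0
\]
with distinct triples and all $\xi_i\ne0$. Partition the indices into classes according to the pair $(n,m)=(n_i,p_iq_i)$. Within a class $G$ the $p_i$ are distinct, while the numbers $\ell_j=\ell_j^G$ are common to all members. Put
\[
k_G=\begin{cases}1&\text{if }\sum_{i\in G}\xi_i\ne0,\\ \min_{i\in G}p_i&\text{otherwise,}\end{cases}
\qquad\qquad\xi_G=\sum_{i\in G,\ p_i>k_G}\xi_i .
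\]
In both cases $k_G$ divides $m$ and $\xi_G\ne0$. Let
\[
L=\min_G\ \ell^G_{2k_G-1}.
\]

We check that Theorem \ref{staircase} applies to each member $(n,p,q)$ of a class $G$. Since $k_G\le p$, we have $L\le\ell_{2p-1}$. Suppose $h=p-1$. Then $p\le k_G+1$, by Lemma \ref{arith}(a). If $k_G=1$, this gives $p=2$. Otherwise $G$ has at least two members, and there are two possibilities.
\begin{itemize}
\item If $p=k_G$, another member has $p<p'<q'<q$, so $q\ge p+3$.
\item If $p=k_G+1$, then $k_G$ divides $q$, say $q=wk_G$ with $w>1$. The integer $w$ is coprime to $p$. It is also coprime to $k_G$, since it divides $m/k_G$. So $w$ is odd, and $q\ge3k_G\ge p+3$.
\end{itemize}

Now count the steps of all the resulting staircases, with multiplicities $\xi_i$. In the class $G$, the pair of steps $\ell_{2k-1},\ell_{2k}$ occurs exactly when $\ell_{2k-1}\le L$ and $p_i>k$. The first condition forces $k\le k_G$. If $k<k_G$, the pair occurs for all members or for none, and $\sum_{i\in G}\xi_i=0$, so it contributes nothing. If $k=k_G$, it occurs only when $\ell^G_{2k_G-1}=L$, and then with total multiplicity $\xi_G$.

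Choose a class $G$ attaining the minimum $L$, and let $\ell=\ell^G_{2k_G}<L$. By Lemma \ref{arith}(b), no other class $G'$ attaining the minimum has $\ell^{G'}_{2k_{G'}}=\ell$. So the signed number of steps equal to $\ell$ is $\xi_G\ne0$. This contradicts Theorem \ref{obstruction}.
\end{proof}

\begin{theorem}\label{main}
The knots $D_n(T_{p,q})$, where $n$ ranges over all positive even integers and $(p,q)$ over all coprime pairs with $2\le p<q$, are linearly independent in $\Conc$.
\end{theorem}

\begin{proof}
The homomorphism $\Sigma_2$ would carry a nontrivial relation among these knots to one among their covers, which Theorem \ref{indcob} excludes.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADHLP} P. Aceto, A. Daemi, J. Hom, T. Lidman and J. Park, \emph{Handle decomposition complexity and representation spaces}, arXiv:2210.06607.
\bibitem{APS} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and Riemannian geometry II}, Math. Proc. Cambridge Philos. Soc. 78 (1975).
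\bibitem{CG} A. Casson and C. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. 32, Part 2 (1978).
\bibitem{Dae} A. Daemi, \emph{Chern--Simons functional and the homology cobordism group}, Duke Math. J. 169 (2020).
\bibitem{DISST} A. Daemi, H. Imori, K. Sato, C. Scaduto and M. Taniguchi, \emph{Instantons, special cycles, and knot concordance}, arXiv:2209.05400.
\bibitem{DS1} A. Daemi and C. Scaduto, \emph{Equivariant aspects of singular instanton Floer homology}, Geom. Topol. 28 (2024); arXiv:1912.08982.
\bibitem{DS2} A. Daemi and C. Scaduto, \emph{Chern--Simons functional, singular instantons, and the four-dimensional clasp number}, J. Eur. Math. Soc. 26 (2024); arXiv:2007.13160.
\bibitem{DHMS} I. Dai, M. Hedden, A. Mallick and M. Stoffregen, \emph{Rank-expanding satellites, Whitehead doubles, and Heegaard Floer homology}, arXiv:2209.07512.
\bibitem{DHST} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. 25 (2021).
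\bibitem{Don} S. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press, 2002.
\bibitem{FS} R. Fintushel and R. Stern, \emph{Pseudofree orbifolds}, Ann. of Math. 122 (1985); \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. 61 (1990).
\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.
\bibitem{Fro} K. Fr\o yshov, \emph{Equivariant aspects of Yang--Mills Floer theory}, Topology 41 (2002).
\bibitem{Fur} M. Furuta, \emph{Homology cobordism group of homology 3-spheres}, Invent. Math. 100 (1990).
\bibitem{Gil} P. Gilmer, \emph{Configurations of surfaces in 4-manifolds}, Trans. Amer. Math. Soc. 264 (1981).
\bibitem{HK} M. Hedden and P. Kirk, \emph{Instantons, concordance, and Whitehead doubling}, J. Differential Geom. 91 (2012).
\bibitem{IPT} H. Imori, J. Park and M. Taniguchi, \emph{Unknotting number, ribbon concordance, and singular instantons}, arXiv:2607.12768.
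\bibitem{KK} P. Kirk and E. Klassen, \emph{Chern--Simons invariants of 3-manifolds and representation spaces of knot groups}, Math. Ann. 287 (1990).
\bibitem{Kla} E. Klassen, \emph{Representations of knot groups in $SU(2)$}, Trans. Amer. Math. Soc. 326 (1991).
\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. 4 (2011).
\bibitem{Lit} R. Litherland, \emph{Signatures of iterated torus knots}, Lecture Notes in Math. 722 (1979).
\bibitem{Lit2} R. Litherland, \emph{Cobordism of satellite knots}, Contemp. Math. 35 (1984).
\bibitem{Mos} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. 38 (1971).
\bibitem{NST} Y. Nozaki, K. Sato and M. Taniguchi, \emph{Filtered instanton Floer homology and the homology cobordism group}, J. Eur. Math. Soc. 26 (2024); arXiv:1905.04001.
\bibitem{PC} J. Pinz\'on-Caicedo, \emph{Independence of satellites of torus knots in the smooth concordance group}, Geom. Topol. 21 (2017); arXiv:1501.03222.
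\bibitem{So} I. So, \emph{Filtered instantons and the concordance of satellites}, arXiv:2507.14350.
\bibitem{Wall} C. T. C. Wall, \emph{Non-additivity of the signature}, Invent. Math. 7 (1969).
\end{thebibliography}

\end{document}
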